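# Random phases and the Kadison–Singer property for singular MASAs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popa proved that an ultraproduct of singular MASAs in II₁ factors has the Kadison–Singer property and admits uniform pavings. We give a short proof that starts from the definition of singularity and yields the optimal paving bound $2\sqrt{n-1}/n$ of Popa and Vaes. In place of incremental patching, we put independent random phases on a fine partition of unity. All mixed moments are then controlled by one quantity, $\sum_{e,f}\|exf\|_4^4$, which tends to zero by singularity.

## 1. Introduction

A maximal abelian $*$-subalgebra (MASA) $A\subset M$ is *singular* if every unitary $U\in M$ with $UAU^*=A$ lies in $A$.

For each $m\ge1$, let $M_m$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $A_m\subset M_m$ be a diffuse singular MASA. Diffuseness is automatic in a II₁ factor. No separability is assumed. Fix a free ultrafilter $\omega$ on $\mathbb N$ and put
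$$\mathbf A=\prod_\omega A_m\ \subset\ \mathbf M=\prod_\omega M_m .$$
The trace-preserving conditional expectation $E_{\mathbf A}$ is given coordinatewise by the expectations $E_{A_m}$.

**Theorem A.** *For every countable set $X\subset\ker E_{\mathbf A}$ and every $n\ge2$, there are projections $p_1,\dots,p_n\in\mathbf A$ with sum $1$ such that*
$$\Big\|\sum_{i=1}^n p_ixp_i\Big\|\le\frac{2\sqrt{n-1}}{n}\,\|x\|\qquad(x\in X).$$
*Moreover, every pure state on $\mathbf A$ has a unique state extension to $\mathbf M$.*

For $0<\varepsilon\le1$, taking $n=\lceil4\varepsilon^{-2}\rceil\le5\varepsilon^{-2}$ makes the right side at most $\varepsilon\|x\|$. So Theorem A contains Popa's main theorem [P1, Theorem 0.1], which has $n\le C\varepsilon^{-6}$.

### Previous results

The extension problem and its paving formulation go back to Kadison and Singer [KS]. Their original problem was solved by Marcus, Spielman and Srivastava [MSS], whose theorem is not used here.

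For singular MASAs, Popa and Vaes improved Popa's paving size to $n<16\varepsilon^{-2}+1$ in [PV1]. In [PV2] they obtained the bound in Theorem A and showed that it is sharp.

All three proofs rest on Popa's free independence theorem [P1, Theorem 4.1]. That theorem is proved by *incremental patching* [P2], as are the related results in [P3, HI]. The shortest route to Theorem A that I know in the literature has four parts:

1. local quantization estimates [P1, Section 3];
2. a mixing lemma, proved in the basic construction with a structure theorem from [P4] (see [P1, Lemma 4.6]);
3. a maximality argument that patches partial isometries under a hierarchy of error bounds, followed by a second iteration in the ultraproduct [P1, Lemmas 4.5 and 4.7, Theorem 4.1];
4. a unitary dilation inside a free product, followed by the Akemann–Ostrand norm formula [PV2, Section 3].

### What is new

The contribution is the proof, which uses none of these four parts. Its central statement, which to my knowledge is new, is that a random unitary already has the required independence.

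A *partition* in $A$ is a finite set of nonzero projections in $A$ with sum $1$. Partitions are directed by refinement. For a partition $P$, put
$$u_P=\sum_{e\in P}z_e\,e ,$$
where the $z_e$ are independent and uniform on the unit circle.

**Theorem B.** *Let $A$ be a diffuse singular MASA in $(M,\tau)$. Let $r\ge1$, let $k_1,\dots,k_r$ be nonzero integers, and let $x_1,\dots,x_r\in M$ satisfy $E_A(x_i)=0$ for $i<r$. Then*
$$\lim_P\ \mathbb E\,\big|\tau(u_P^{k_1}x_1\cdots u_P^{k_r}x_r)\big|^2=0 .$$

Sections 2 and 3 prove Theorem B. Section 4 deduces free independence by a diagonal choice. Section 5 obtains the sharp constant from the triangle inequality for angles. We use only textbook facts, such as polar decomposition and Hölder's inequality for a trace.

### Sources of ideas

Random pavings of matrices with small entries appear in [BT], and asymptotic freeness for random diagonal matrices appears in [TCSV, AF]. Controlling a long moment through a single crossing is an idea from matrix concentration [T, BBH]. Jeong [J] recently used random phases in place of patching to prove a second-moment orthogonality result in II₁ factors.

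Lemma 1 is a form of the known fact that singular MASAs are weakly mixing [P4, SSWW, Mu]; we prove it directly. The two subspaces in Lemma 4 are modelled on Powers' argument [Pow].

## 2. Singularity makes the blocks small

In Sections 2 and 3, $A$ is a MASA in $(M,\tau)$, $E=E_A$, and $\|x\|_q=\tau(|x|^q)^{1/q}$.

A decreasing net of orthogonal projections on a Hilbert space converges strongly, and the unit ball of $M$ is $\|\cdot\|_2$-complete. Apply these facts to the orthogonal projections $\Phi_P(x)=\sum_{e\in P}exe$ on $L^2(M)$, which are also contractive in operator norm. For $x\in M$, the limit of $\Phi_P(x)$ lies in $M$, commutes with $A$, and has expectation $E(x)$. Since $A$ is a MASA,
$$\lim_P\|\Phi_P(x)-E(x)\|_2=0 .$$

For partitions $P$ and $Q$, define
$$\Delta_{P,Q}(x)=\sum_{e\in P,\,f\in Q}\|exf\|_4^4=\sum_{f\in Q}\|\Phi_P(xfx^*)\|_2^2,\qquad \Delta_P=\Delta_{P,P}.$$
The second expression decreases when $P$ is refined. Since $\Delta_{P,Q}(x)=\Delta_{Q,P}(x^*)$, it also decreases when $Q$ is refined. The diagonal limit therefore equals the iterated infimum:
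$$\Delta(x):=\lim_P\Delta_P(x)=\inf_Q\sum_{f\in Q}\|E(xfx^*)\|_2^2,\qquad\text{and}\qquad\Delta(x^*)=\Delta(x). \tag{1}$$

We also record two bounds:
$$\|\Phi_P(x)\|_1\le\|\Phi_P(x)\|_4\le\Delta_P(x)^{1/4},\qquad
\Delta_P(x)\le\|x\|^2\sum_{e,f\in P}\|exf\|_2^2\le\|x\|^4. \tag{2}$$

**Lemma 1.** *If $A$ is singular and $E(x)=0$, then $\Delta(x)=0$.*

*Proof.* Write $[x]$ for the set of elements of $M$ in the $\|\cdot\|_2$-closed span of $AxA$.

**Claim.** *If $x\in M$ and $\Delta(x)>0$, then there are $y\in[x]$ with $\Delta(y)>0$ and a map $\theta$ from the projections of $A$ to themselves such that $yg=\theta(g)y$ for all $g$.*

Regard $A$ as an $L^\infty$ space. For projections $f,g\in A$, put
$$\phi(g)=E(xgx^*),\qquad h(f)=\inf_Q\sum_{g\in Q}\phi(fg)^2 .$$
Since $\phi$ is positive and additive, the infimum is the limit of a decreasing net in $A_+$. Hence $h$ is additive on orthogonal projections, and $\tau(h(1))=\Delta(x)$ by (1). Choose a partition $Q_0$ with
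$$\sum_{f\in Q_0}\tau(\phi(f)^2)<2\Delta(x)=\sum_{f\in Q_0}2\tau(h(f)).$$
For some $f\in Q_0$, the projection $e=1_{\{2h(f)>\phi(f)^2\}}$ is nonzero.

Replace $x$ by $exf$, which replaces $\phi(g)$ by $e\,\phi(fg)$. Now every $\phi(g)$ vanishes off $e$, and for every partition $Q$,
$$\phi(1)\max_{g\in Q}\phi(g)\ \ge\ \sum_{g\in Q}\phi(g)^2\ >\ \tfrac12\phi(1)^2\qquad\text{a.e. on }e .$$
In particular $x\ne0$. At almost every point of $e$, exactly one $g\in Q$ carries more than half of the total $\phi(1)=\sum_{g\in Q}\phi(g)$. So the projections
$$\theta(g)=1_{\{\phi(g)>\phi(1)/2\}}$$
increase with $g$ and satisfy $\sum_{g\in Q}\theta(g)=e$ for every $Q$.

It follows that the maps $T_Q\xi=\sum_{g\in Q}\theta(g)\xi g$ form a decreasing net of orthogonal projections on $L^2(M)$, each contractive in operator norm. Thus $T_Qx$ converges in $\|\cdot\|_2$ to some $y\in[x]$. We have $y\neq0$, because
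$$\|T_Qx\|_2^2=\sum_{g\in Q}\tau(\theta(g)\phi(g))\ge\tfrac12\tau(\phi(1))=\tfrac12\|x\|_2^2 .$$
If $g$ is a sum of members of $Q$, then $(T_Qx)g=\theta(g)T_Qx$. Hence $yg=\theta(g)y$ for every $g$. Finally, for every $Q$,
$$\sum_{g\in Q}\|E(ygy^*)\|_2^2=\sum_{g\in Q}\|\theta(g)E(yy^*)\|_2^2=\|E(yy^*)\|_2^2 .$$
So $\Delta(y)>0$, and the Claim is proved.

Now suppose that $E(x)=0$ and $\Delta(x)>0$. Apply the Claim to $x$ to get $y$ and $\theta$. By (1), we can apply it again to $y^*$. Call the resulting element $w^*$ and the resulting map $\theta'$. Then $0\ne w\in[y]\subset[x]$, so $E(w)=0$. Since $A$ is abelian, $w$ inherits the relation satisfied by $y$. Thus
$$wg=\theta(g)w,\qquad w^*g=\theta'(g)w^* .$$
For $a\in A$, the first relation gives $w^*awg=w^*\theta(g)aw=gw^*aw$. Hence $w^*Aw\subset A'\cap M=A$. The second relation gives $wAw^*\subset A$ in the same way.

Since $w\notin A$, some projection $g\in A$ has $gw(1-g)\ne0$. Replace $w$ by $gw(1-g)$; both inclusions persist. As $|w|\in A$, they also hold for the polar part $v=\lim_{\delta\downarrow0}w(|w|+\delta)^{-1}$.

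The projections $vv^*\le g$ and $v^*v\le1-g$ lie in $A$ and are orthogonal. Put $q=1-vv^*-v^*v$. Then $U=v+v^*+q$ is a self-adjoint unitary, and
$$UaU=vav^*+v^*av+aq\in A\qquad(a\in A).$$
So $U$ normalizes $A$. But $gU(1-g)=v\ne0$, so $U\notin A$. This contradicts singularity. ∎

## 3. Random phases

The next estimate does not use singularity.

**Lemma 2.** *Let $x_1,\dots,x_r\in M$ be contractions, let $k_1,\dots,k_r$ be nonzero integers, and put $Z=\tau(u_P^{k_1}x_1\cdots u_P^{k_r}x_r)$. Then*
$$|\mathbb EZ|\le3^{\binom r2}\sum_{i<r}\Delta_P(x_i)^{1/4},\qquad \mathbb E|Z-\mathbb EZ|^2\le4r^2\max_{e\in P}\tau(e).$$

*Proof.* **Variance.** Changing one phase $z_e$ changes each $u_P^{k_i}$ by at most $2\tau(e)$ in $\|\cdot\|_1$, so it changes $Z$ by at most $2r\tau(e)$. Reveal the phases one at a time. The resulting martingale differences are orthogonal and are bounded by the numbers $2r\tau(e)$. So the variance is at most $4r^2\sum_e\tau(e)^2\le4r^2\max_e\tau(e)$.

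**Mean.** We have
$$\mathbb EZ=\sum_{e_1,\dots,e_r\in P}\mathbb E\big[z_{e_1}^{k_1}\cdots z_{e_r}^{k_r}\big]\ \tau(e_1x_1\cdots e_rx_r).$$
For $i\ne j$, let $\delta_{ij}$ be $1$ if $e_i=e_j$ and $0$ otherwise. Consider the graph on $\{1,\dots,r\}$ whose edges are the pairs $ij$ with $\delta_{ij}=1$. The scalar expectation above is $0$ or $1$ and depends only on this graph. It is $0$ if the graph has an isolated vertex.

The indicator that the edge set equals a given set $\Gamma$ is
$$\prod_{ij\in\Gamma}\delta_{ij}\prod_{ij\notin\Gamma}(1-\delta_{ij})=\sum_{G\supset\Gamma}(-1)^{|G\setminus\Gamma|}\prod_{ij\in G}\delta_{ij}.$$
There are $3^{\binom r2}$ pairs $\Gamma\subset G$. So $\mathbb EZ$ is a signed sum of at most that many terms
$$S_G=\sum_{e_1,\dots,e_r\in P}\Big(\prod_{ij\in G}\delta_{ij}\Big)\tau(e_1x_1\cdots e_rx_r),$$
in each of which $G$ has no isolated vertex. It suffices to show that $|S_G|\le\Delta_P(x_i)^{1/4}$ for some $i<r$.

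To each edge $ij\in G$ attach a random unitary $s_{ij}=\sum_{e\in P}\epsilon_{ij}(e)\,e$, where all the signs $\epsilon_{ij}(e)=\pm1$ are independent and uniform. Let $d_i\in A$ be the product of the unitaries attached to the edges at $i$. Since $\mathbb E[\epsilon_{ij}(e_i)\epsilon_{ij}(e_j)]=\delta_{ij}$,
$$S_G=\mathbb E\,\tau(d_1x_1\cdots d_rx_r). \tag{3}$$

Choose an edge $ij\in G$ with $i<j$ and $j-i$ minimal, and put $s=s_{ij}$.

*Case 1: $j=i+1$.* In (3), $s$ occurs only in the factor $sx_is$, whose average over $s$ is $\Phi_P(x_i)$. The other factors are contractions independent of $s$. By (2),
$$|S_G|\le\|\Phi_P(x_i)\|_1\le\Delta_P(x_i)^{1/4}.$$

*Case 2: $j>i+1$.* The vertex $i+1$ has a neighbour $l$, and minimality forces $l\notin[i,j]$. So $i,\ i+1,\ j,\ l$ are distinct and occur in this cyclic order. Put $s'=s_{i+1,l}$. By traciality, the trace in (3) has the form
$$\tau(s\,x_i\,s'\,a\,s\,b\,s'\,c),$$
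where $a,b,c$ are contractions independent of $(s,s')$. Its average over $s$ and $s'$ is
$$\sum_{e,f\in P}\tau\big((ex_if)(fae)(ebf)(fce)\big).$$
Apply Hölder's inequality, first for $\tau$ and then for the sum. The modulus of this expression is at most
$$\big(\Delta_P(x_i)\,\Delta_P(a)\,\Delta_P(b)\,\Delta_P(c)\big)^{1/4}\le\Delta_P(x_i)^{1/4},$$
by (2). Averaging over the remaining signs finishes the proof. ∎

**Proof of Theorem B.** Scale the $x_i$ to be contractions and apply Lemma 2. The mean tends to $0$ by Lemma 1. The variance tends to $0$ because $A$ is diffuse. ∎

## 4. Passing to the ultraproduct

Let $X\subset\mathbf M$ be countable. Let $D$ be the smallest unital $*$-subalgebra of $\mathbf M$ that contains $X$ and is stable under $E_{\mathbf A}$. No closure is taken, so $D$ has at most countable linear dimension. We have
$$D=(D\cap\mathbf A)\oplus D^\circ,\qquad\text{where } D^\circ=D\cap\ker E_{\mathbf A}.$$

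Given a von Neumann subalgebra $B\subset\mathbf A$, put $B^\circ=B\cap\ker\tau$. A *word of length $r\ge0$* is a product
$$x_0b_1x_1\cdots b_rx_r,\qquad b_i\in B^\circ,\quad x_0,x_r\in D,\quad x_i\in D^\circ\ \text{ for }0<i<r.$$

**Lemma 3.** *There is a Haar unitary $u\in\mathbf A$ such that, for $B=W^*(u)$, every word of positive length has trace $0$.*

*Proof.* Choose countable spanning sets $Y^\circ$ of $D^\circ$ and $Y\supset Y^\circ$ of $D$, with $1\in Y$. Represent each $x\in Y$ by a bounded sequence $(x^{(m)})_m$. For $x\in Y^\circ$, subtract expectations to arrange that $E_{A_m}(x^{(m)})=0$ for all $m$.

Enumerate all tuples $(k_1,x_1,\dots,k_r,x_r)$ with $r\ge1$, $k_i\in\mathbb Z\setminus\{0\}$, $x_1,\dots,x_{r-1}\in Y^\circ$ and $x_r\in Y$. For each $m$, Theorem B gives a partition $P$ in $A_m$ such that
$$\mathbb E\sum_{\text{first $m$ tuples}}\big|\tau(u_P^{k_1}x_1^{(m)}\cdots u_P^{k_r}x_r^{(m)})\big|^2<\frac1m .$$
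Let $u_m$ be a value of $u_P$ for which the sum is less than $1/m$. Then the unitary $u=(u_m)_m\in\mathbf A$ satisfies $\tau(u^{k_1}x_1\cdots u^{k_r}x_r)=0$ for every tuple. In particular $\tau(u^k)=0$ for $k\ne0$. So $u$ is a Haar unitary, and $B\cong L^\infty(\mathbb T)$ with Haar measure.

Each $b\in B^\circ$ is the $\|\cdot\|_2$-limit of its Fejér means. These are uniformly bounded linear combinations of the $u^k$ with $k\ne0$. By linearity and continuity, every word of positive length with $x_0=1$ has trace $0$. The general case follows by moving $x_0$ to the right end under the trace. ∎

## 5. The norm estimate

Keep $D$ and $B$ as in Lemma 3.

**Lemma 4.** *If $x\in D^\circ$ and $p\in B$ is a projection of trace $t\le\frac12$, then*
$$\|pxp\|\le2\sqrt{t(1-t)}\,\|x\| .$$

*Proof.* In $L^2(\mathbf M)$, let $K$ be the closed span of the words with $x_0\in D\cap\mathbf A$. Let $L$ be the closed span of the words with $x_0\in D^\circ$. Then
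$$D^\circ K\subset L,\qquad B^\circ L\subset K,\qquad K\perp L. \tag{4}$$
The two inclusions are immediate. For the orthogonality, let $W'$ be a word of the first kind and $W$ a word of the second. The middle letter $x_0'^*x_0$ of $W'^*W$ lies in $D^\circ$. So $W'^*W$ is a word of positive length or an element of $D^\circ$, and its trace is $0$.

The space $H=K\oplus L$ is the closed span of all words, so it is invariant under $D$. It is also invariant under $B$. By (4), it is enough to multiply words starting with $a\in D\cap\mathbf A$ by $b\in B^\circ$. In length zero, $ba=1\cdot b\cdot a$ is a word. In positive length, since $a$ and $b$ commute,
$$b\,(ab_1x_1\cdots x_r)=a\big(bb_1-\tau(bb_1)\big)x_1\cdots x_r+\tau(bb_1)\,(ax_1)\cdots x_r\ \in H.$$

Since $1\in H$, the representation of $C^*(D,B)$ on $H$ is faithful, hence isometric. We may therefore compute norms on $H$. Assume $\|x\|\le1$, and write $t=\sin^2\alpha$ with $0\le\alpha\le\pi/4$.

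Let $\Pi$ be the projection of $H$ onto $L$. As $p-t\in B^\circ$, (4) gives $\Pi p\Pi=t\Pi$. Hence $\|\Pi p\|\le\sin\alpha$.

Recall that $\angle(\xi,\eta)=\arccos\operatorname{Re}\langle\xi,\eta\rangle$ is a metric on the unit sphere of a Hilbert space. Let $\xi,\eta\in pH$ be unit vectors, and let $\xi_0,\eta_0$ be their normalized projections onto $K$. The bound on $\Pi p$ gives
$$\angle(\xi,\xi_0)\le\alpha,\qquad\angle(\eta,\eta_0)\le\alpha .$$

Define isometries $V,J:H\to H\oplus H$ by
$$V\zeta=\big(x\zeta,\ (1-x^*x)^{1/2}\zeta\big),\qquad J\zeta=(\zeta,0).$$
By (4), $xK\perp K$, so $V\xi_0\perp J\eta_0$. The triangle inequality gives $\angle(V\xi,J\eta)\ge\frac\pi2-2\alpha\ge0$. Therefore
$$\operatorname{Re}\langle x\xi,\eta\rangle=\operatorname{Re}\langle V\xi,J\eta\rangle\le\sin2\alpha=2\sqrt{t(1-t)} .$$
Taking the supremum over $\xi$ and $\eta$ proves the lemma. ∎

**Proof of Theorem A.** Given $X\subset\ker E_{\mathbf A}$, construct $D$ and $B$ as in Section 4, so that $X\subset D^\circ$. Choose projections $p_1,\dots,p_n\in B\cong L^\infty(\mathbb T)$ of trace $1/n$ with sum $1$. By Lemma 4,
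$$\Big\|\sum_ip_ixp_i\Big\|=\max_i\|p_ixp_i\|\le\frac{2\sqrt{n-1}}n\|x\|\qquad(x\in X).$$

Now let $\psi$ be a pure state on $\mathbf A$, and let $\varphi$ be any state extension to $\mathbf M$. Take $x\in\ker E_{\mathbf A}$ and pave it with $n$ projections as above. Since $\psi$ is a character, $\varphi(p_i)=1$ for some $i$. The Cauchy–Schwarz inequality then gives $\varphi(x)=\varphi(p_ixp_i)$, so $|\varphi(x)|\le2\|x\|/\sqrt n$. As $n$ is arbitrary, $\varphi$ vanishes on $\ker E_{\mathbf A}$. Hence $\psi\circ E_{\mathbf A}$ is the only state extension of $\psi$. ∎

**Remark.** Lemma 3 also recovers Popa's free independence theorem in its relative form [P1, Theorem 4.1(a)]. Words of length one show that $B$ is $\tau$-independent of $D$. Let $W$ be a word with all $x_i\in D^\circ$. For $k\neq0$, the product $W^*u^kWu^{-k}$ is a word of positive length. So the elements $u^kWu^{-k}$ are pairwise orthogonal. They all have expectation $E_{\mathbf A}(W)$, and averaging $N$ of them gives
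$$\|E_{\mathbf A}(W)\|_2\le N^{-1/2}\|W\|_2 .$$
Thus $E_{\mathbf A}(W)=0$. If $x_0=1$ instead, pull $b_1$ out of the expectation first.
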